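\documentclass[10pt]{amsart}
\usepackage[left=3.18cm,right=3.18cm,top=2.54cm,bottom=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\gHom}{\mathbf{Hom}}
\newcommand{\gEnd}{\mathbf{End}}
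\newcommand{\gExt}{\mathbf{Ext}}
\newcommand{\sHom}{\underline{\mathbf{Hom}}}
\newcommand{\add}{\operatorname{add}}

\begin{document}

\title{Noncommutative crepant resolutions of the cone over a Fano threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study noncommutative crepant resolutions (NCCRs) of anticanonical cones over Fano threefolds. For the cone over $\PP_{\PP^2}(\cO\oplus\cO(2))$ we construct infinitely many NCCRs which do not come from helices. All of them are derived equivalent to the unique projective crepant resolution, but only finitely many come from tilting bundles on it. Hence the structure theorems of Van den Bergh and of Nordskova--Van den Bergh for three dimensional singularities do not extend to dimension four.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether the NCCRs of the anticanonical cone over a Fano threefold have a geometric origin, as they do for del Pezzo surfaces. We show that the answer is negative. The proof studies iterated mutations at a vertex whose simple module is not spherical.

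\subsection{Background and History}

Let $R$ be a normal Gorenstein domain. Following Van den Bergh \cite{VdB}, an NCCR of $R$ is an algebra $\End_R(M)$, with $M\neq 0$ reflexive, which has finite global dimension and is a maximal Cohen--Macaulay $R$-module. The basic examples are the endomorphism algebras of tilting bundles on crepant resolutions of $\operatorname{Spec}R$. In dimension three there are no others: extending the method of Bridgeland, King and Reid \cite{BKR}, Van den Bergh recovered a crepant resolution and a tilting bundle from a moduli space of modules over the NCCR \cite[Section 6]{VdB}.

Now let $R$ be the anticanonical ring of a Fano manifold $Y$. Then $Z=\mathrm{Tot}(\omega_Y)$ is a crepant resolution, and a geometric helix of exceptional bundles on $Y$ gives a tilting bundle on $Z$ \cite{Br,BS}. Recently Nordskova and Van den Bergh \cite{NVdB} proved that, for a del Pezzo surface $Y$, every NCCR of $R$ arises from a geometric helix. They, and also Bousseau \cite{Bo}, showed that these helices are connected by mutations up to elementary operations. For $Y=\PP^n$, Bridgeland \cite{Br} showed that tilting at a simple module takes the heart of a simple helix to another such heart.

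In dimension four an NCCR may exist when no crepant resolution does, as for $\C^4/\{\pm1\}$. For anticanonical cones this difficulty does not occur, and one can ask the following.

\begin{question}\label{mainq}
Let $R$ be the anticanonical ring of a Fano threefold $Y$. Does every NCCR of $R$ come from a helix on $Y$? Does it at least come from a tilting bundle on a projective crepant resolution?
\end{question}

We know of no earlier answer to either part.

\subsection{Mutations at a non-spherical vertex}

We call a vector bundle $T$ on $Y$ \emph{resolving} if the module $\bigoplus_d H^0(T\otimes\omega_Y^{-d})$ gives an NCCR. If $T=P\oplus N_0$, then the mutations of Iyama and Wemyss \cite{IW} produce further resolving bundles $P\oplus N_k$ for $k\geqslant 0$. Our first result holds on any Fano threefold.

\begin{thm}[Theorem \ref{unstable}]
Suppose that the quiver of the NCCR has no loop at the indecomposable summand $N_0$, and that the simple module $S$ at this vertex has $\Ext^2(S,S)\neq0$. Then the bundles $N_k$ are indecomposable, and there is a constant $c$ such that for every $k\geqslant3$ we have
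\[
\Hom_Y(N_k,N_k\otimes\omega_Y^{j})\neq0\quad\text{for some } j\geqslant k-2-c.
\]
If $N_0$ is a line bundle, one can take $c=0$.
\end{thm}

In particular, the gap between the largest and the smallest Harder--Narasimhan slope of $N_k$ tends to infinity.

\subsection{The main example}

\begin{thm}[Theorem \ref{nohelix}, Proposition \ref{unique} and Theorem \ref{notilting}]\label{main}
Let $Y=\PP_{\PP^2}(\cO\oplus\cO(2))$ and let $R$ be its anticanonical ring. Then $Z=\mathrm{Tot}(\omega_Y)$ is the only projective crepant resolution of $\operatorname{Spec}R$. There are NCCRs $\Lambda_k=\End_R(M_k)$, $k\geqslant0$, all derived equivalent to $Z$, with the following properties.

(1) No $M_k$ comes from a helix on $Y$, and there are infinitely many different $M_k$ up to twists by divisor classes.

(2) For all but finitely many $k$, there is no tilting bundle $\cT$ on $Z$ such that $\End_Z(\cT)$ is $R$-linearly Morita equivalent to $\Lambda_k$.
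\end{thm}

So both parts of Question \ref{mainq} have a negative answer. The singularity is isolated and toric, and by \cite{VdB,NVdB} its dimension is the smallest possible.

The sequence of mutations at one summand, and its relation to higher Auslander--Reiten sequences, were studied by Iyama and Yoshino \cite{IY}, who also analysed the example $\C^4/\{\pm1\}$. Section \ref{s3} follows their ideas and keeps track of degrees. The proof of (2) has two steps. First, the part of $M_k$ which is not mutated has only finitely many extensions to $Z$ that can occur in a tilting bundle, up to twist. Second, each of these extensions can serve at most four values of $k$.

\subsection{Open questions}

Our example has Picard number two, and we do not settle the following.

\begin{question}
Does every NCCR of the anticanonical cone over $\PP^3$ come from a helix?
\end{question}

\begin{question}
Let $Y$ be a Fano threefold. Is every NCCR of its anticanonical cone derived equivalent to $\mathrm{Tot}(\omega_Y)$?
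\end{question}

\subsection{Plan of the paper}

Section \ref{s2} recalls the results on NCCRs that we use. Section \ref{s3} treats iterated mutations for an arbitrary Fano threefold. In Section \ref{s4} we construct the example and prove Theorem \ref{main}(1). In Section \ref{s5} we prove Theorem \ref{main}(2).

\subsection{Notation}

We work over $\C$. Modules are finitely generated right modules. A tilting bundle on a variety is a vector bundle which has no higher self-extensions and generates the derived category.

\section{Preliminaries}\label{s2}

Let $Y$ be a smooth Fano threefold and $L=\omega_Y^{-1}$. We write $F(d)=F\otimes L^d$. The ring $R=\bigoplus_{d\geqslant0}H^0(L^d)$ is a normal Gorenstein domain of dimension four, with $\omega_R\cong R(-1)$. Let $\pi\colon Z\to Y$ be the total space of $\omega_Y$. We identify $Y$ with the zero section. The open set $j\colon U=Z\setminus Y\to Z$ is isomorphic to the complement of the vertex in $\operatorname{Spec}R$.

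For vector bundles $F,G$ on $Y$ we put $\Gamma_*F=\bigoplus_dH^0(F(d))$ and
\[
\gExt^i(F,G)=\bigoplus_{d\in\mathbb Z}\Ext^i_Y(F,G(d))=\Ext^i_U(\pi^*F|_U,\pi^*G|_U).
\]
The module $\Gamma_*F$ is reflexive, and $\Hom_R(\Gamma_*F,\Gamma_*G)=\gHom(F,G)$. For a finite dimensional graded vector space $W$ we put $W\otimes F=\bigoplus_eW_e\otimes F(-e)$.

We denote by $\add P$ the category of finite direct sums of twists $P'(d)$ of direct summands $P'$ of $P$. The quotient of $\gHom(F,G)$ by the maps which factor through $\add P$ is denoted by $\sHom(F,G)$. An \emph{approximation} of $F$ is a map $Q\to F$ with $Q\in\add P$ such that $\gHom(P,Q)\to\gHom(P,F)$ is surjective. If $P\neq0$, it is a surjective map of bundles. A minimal approximation exists, and any other one is its direct sum with a map $Q'\to0$.

\begin{defn}
A vector bundle $T$ on $Y$ is \emph{resolving} if $\gEnd(T)$ is an NCCR of $R$.
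\end{defn}

For example, $T$ is resolving if $\pi^*T$ is a tilting bundle on $Z$ \cite{VdB}. If $T$ is resolving, then $\gEnd(T)$ has depth four, and therefore
\begin{equation}\label{van}
\gExt^1(T,T)=\gExt^2(T,T)=0.
\end{equation}

We use the following two results. The first is the graded form of the Calabi--Yau property.

\begin{prop}[{\cite[Section 3]{IR}}]\label{CY}
Let $T$ be resolving and $\Lambda=\gEnd(T)$. Then $\Lambda$ has global dimension four. For graded $\Lambda$-modules $S,S'$ of finite length, the degree $e$ part of $\Ext^i_\Lambda(S,S')$ is dual to the degree $-1-e$ part of $\Ext^{4-i}_\Lambda(S',S)$.
\end{prop}

\begin{prop}[{\cite[Section 6]{IW}}]\label{mut}
Let $T=P\oplus N$ be resolving with $P\neq0$, and let $N'$ be the kernel of an approximation of $N$. Then $T'=P\oplus N'$ is resolving. Moreover, there is an equivalence $D^b(\gEnd(T))\cong D^b(\gEnd(T'))$ which takes $\gHom(T,P)$ to $\gHom(T',P)$.
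\end{prop}

\section{Mutations at a non-spherical vertex}\label{s3}

\subsection{Basic settings}

Throughout this section we make the following assumption. Its last condition says that there is no loop at $N_0$.

\begin{assum}\label{ass}
The bundle $T_0=P\oplus N_0$ is resolving, $P\neq0$, the bundle $N_0$ is indecomposable, and $\sHom(N_0,N_0)=\C$.
\end{assum}

We define bundles $N_k$ inductively by the exact sequences
\begin{equation}\label{ex}
0\to N_{k+1}\to P_k\to N_k\to0,
\end{equation}
where $P_k\to N_k$ is the minimal approximation. By Proposition \ref{mut}, each $T_k=P\oplus N_k$ is resolving. We put $\Lambda_k=\gEnd(T_k)$ and $S_k=\sHom(T_k,N_k)$.

\begin{lem}\label{indec}
For every $k$, the bundle $N_k$ is indecomposable and
\[
\sHom(N_k,N_k)\cong\gExt^1(N_k,N_{k+1})\cong\C,
\]
in degree zero. In particular $S_k$ is a one dimensional $\Lambda_k$-module.
\end{lem}

\begin{proof}
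By (\ref{van}) we have $\gExt^1(N_k,P)=\gExt^1(P,N_{k+1})=0$. The first vanishing shows that every map from $N_{k+1}$ to an object of $\add P$ extends to $P_k$. Applying $\gHom(N_k,-)$ and $\gHom(-,N_{k+1})$ to (\ref{ex}), we get
\[
\sHom(N_k,N_k)\cong\gExt^1(N_k,N_{k+1})\cong\sHom(N_{k+1},N_{k+1}).
\]
By induction these spaces are $\C$. So $N_{k+1}$ has exactly one indecomposable summand outside $\add P$. A summand in $\add P$ would split off from $P_k$, which contradicts minimality.
\end{proof}

\begin{lem}\label{brick}
Let $X\in D^b(\Lambda_k)$ satisfy $\RHom(\gHom(T_k,P),X)=0$, $\Hom(X,X)=\C$ and $\Hom(X,X[i])=0$ for $i<0$. Then $X$ is a shift of $S_k$.
\end{lem}

\begin{proof}
The cohomology modules of $X$ are killed by the idempotent of $P$. Hence they are modules over $\sHom(N_k,N_k)=\C$, that is, direct sums of copies of $S_k$. Let $a\leqslant b$ be the lowest and the highest degree in which they are nonzero. A nonzero map $H^b(X)\to H^a(X)$ gives a morphism
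\[
X\to H^b(X)[-b]\to H^a(X)[-b]\to X[a-b]
\]
which is nonzero on cohomology. Thus $a=b$, and then $\Hom(X,X)=\C$ gives $X\cong S_k[-a]$.
\end{proof}

\subsection{The resolution of the simple module}

Let $W=\sHom(N_0,N_1)$ and $w=\dim W$.

\begin{prop}\label{res}
(1) We have $\dim W_e=\dim W_{1-e}$ for all $e$.

(2) For every $k$, the spaces $\Ext^i_{\Lambda_k}(S_k,S_k)$, $i=0,\dots,4$, have dimensions $1,0,w,0,1$.

(3) For every $k\geqslant1$ there is an exact sequence
\begin{equation}\label{AR}
0\to N_{k-1}(-1)\to(W\otimes N_k)\oplus Q_k\to N_{k+1}\to0,\qquad Q_k\in\add P.
\end{equation}
\end{prop}

\begin{proof}
The minimal graded projective resolution of $S_0$ has terms $\gHom(T_0,X_i)$, $0\leqslant i\leqslant4$, with $X_i\in\add T_0$. It begins with $X_0=N_0$ and $X_1=P_0$, and the second syzygy is $\gHom(T_0,N_1)$. Hence $\Ext^1(S_0,S_0)=0$ and
\[
\Ext^2(S_0,S_0)=\Hom_{\Lambda_0}(\gHom(T_0,N_1),S_0)=W^*.
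\]
Proposition \ref{CY} now gives (1), and (2) for $k=0$. It also shows that $X_3\in\add P$ and $X_4=N_0(-1)$. By Lemma \ref{brick}, the equivalence of Proposition \ref{mut} takes $S_k$ to a shift of $S_{k+1}$. This proves (2) for all $k$.

Since $S_0$ is supported at the vertex, its resolution gives an exact sequence of bundles
\[
0\to N_0(-1)\to X_3\to(W\otimes N_0)\oplus Q_0\to N_1\to0,\qquad Q_0\in\add P.
\]
Let $N_{-1}$ be the cokernel of $N_0\to X_3(1)$. Then we have (\ref{AR}) for $k=0$. By (\ref{van}), $\gExt^1(P,N_{-1})=0$, and $P_{-1}:=X_3(1)\to N_{-1}$ is an approximation with kernel $N_0$.

Suppose that (\ref{AR}) is given for some $k\geqslant0$. As $\gExt^1(P,N_{k-1})=0$, the map $P_{k+1}\to N_{k+1}$ lifts to the middle term. Together with $P_{k-1}(-1)\to N_{k-1}(-1)$, the lift gives an approximation of the middle term. Its kernel has the form $(W\otimes N_{k+1})\oplus Q_{k+1}$ with $Q_{k+1}\in\add P$. The three kernels form the sequence (\ref{AR}) for $k+1$.
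\end{proof}

\subsection{Endomorphisms of negative degree}

\begin{thm}\label{unstable}
Suppose that $W\neq0$, and that the $R$-module $\gEnd(N_0)$ is generated in degrees $\leqslant c$. Then for every $k\geqslant3$, the algebra $\gEnd(N_k)$ has a nonzero homogeneous element of degree at most $2-k+c$.
\end{thm}

\begin{proof}
By Proposition \ref{res}(1), there are $e\leqslant0$ and $e'\geqslant1$ with $W_e\neq0$ and $W_{e'}\neq0$. Put $F_k=\gExt^1(N_0,N_k)$ and $G_k=\gExt^1(N_k,N_0)$. Let $m_k$ and $n_k$ be the lowest degrees of these finite dimensional spaces, with the value $+\infty$ for the zero space.

We have $m_0=+\infty$ by (\ref{van}), and $m_1=0$ by Lemma \ref{indec}. For $k\geqslant 1$, the sequence (\ref{AR}) gives in each degree $d$ an exact sequence
\[
(F_{k-1})_{d-1}\to\bigoplus_iW_i\otimes(F_k)_{d-i}\to(F_{k+1})_d.
\]
Suppose that $m_k$ is finite and $m_k\leqslant m_{k-1}$. For $d=m_k+e$ the left term is zero and the middle term is not. So $m_{k+1}\leqslant m_k$. By induction, $m_k\leqslant0$ for all $k\geqslant1$.

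Next, $G_1$ embeds into $\gExt^2(N_0,N_0)=0$, so $n_1=+\infty$. The sequence (\ref{AR}) for $k=1$ does not split. Otherwise $N_1$ would be a twist of $N_0$ by the Krull--Schmidt theorem, while $F_1\neq0$ and $F_0=0$. Hence $n_2\leqslant-1$. We also have exact sequences
\[
(G_{k+1})_d\to\bigoplus_iW_i^*\otimes(G_k)_{d+i}\to(G_{k-1})_{d+1}.
\]
Suppose that $n_k<n_{k-1}$. For $d=n_k-e'$ the right term is zero and the middle term is not. So $n_{k+1}<n_k$. By induction, $n_k\leqslant1-k$ for all $k\geqslant2$.

By (\ref{van}) and (\ref{ex}), $G_{k-1}$ is a quotient of $\gHom(N_k,N_0)$, and $F_{k+1}$ is a quotient of $\gHom(N_0,N_k)$. So for $k\geqslant3$ there are nonzero homogeneous elements $\alpha\in\gHom(N_k,N_0)$ of degree $\leqslant2-k$ and $\beta\in\gHom(N_0,N_k)$ of degree $\leqslant0$. Over the fraction field of $R$, the generators of $\gEnd(N_0)$ span a full matrix algebra. Hence $\beta\gamma\alpha\neq0$ for one of the homogeneous generators $\gamma$.
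\end{proof}

\section{NCCRs of the cone over $\PP_{\PP^2}(\cO\oplus\cO(2))$}\label{s4}

From now on $p\colon Y=\PP_{\PP^2}(\cO\oplus\cO(2))\to\PP^2$. The Cox ring of $Y$ is $\C[x_0,x_1,x_2,u,z]$, where
\[
\deg x_i=(1,0),\qquad\deg u=(0,1),\qquad\deg z=(2,1).
\]
The line bundle $L=\cO(5,2)$ is ample. We have $Rp_*\cO(m,-1)=0$, and
\begin{equation}\label{push}
Rp_*\cO(m,b)=\bigoplus_{i=0}^b\cO_{\PP^2}(m-2i)\qquad(b\geqslant0).
\end{equation}
Let $V$ be the span of $x_0,x_1,x_2$. For $q=0,1,2$ we put
\[
A_q=\cO(q,0),\qquad B_q=\cO(q+2,1).
\]

\begin{lem}
The bundle $T=\bigoplus_{q=0}^2(A_q\oplus B_q)$ is resolving, and $\pi^*T$ is a tilting bundle on $Z$.
\end{lem}

\begin{proof}
The bundle $T$ generates $D^b(Y)$ by the theorems of Beilinson and Orlov. For $d\geqslant0$, every summand $\cO(m,b)$ of $\mathcal{E}nd(T)(d)$ satisfies $b\geqslant-1$ and $m-2b\geqslant d-2\geqslant-2$. By (\ref{push}) it has no higher cohomology. So $\pi^*T$ is tilting.
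\end{proof}

We define an $\mathrm{SL}(V)$-equivariant bundle $E$ of rank three by
\begin{equation}\label{defE}
0\to E\to(V\otimes B_0)\oplus A_1\xrightarrow{(x,\,z)}B_1\to0,
\end{equation}
and we put
\[
P=A_0\oplus A_2\oplus B_0\oplus B_2\oplus E,\qquad N_0=A_1.
\]
Let $K=p^*\Omega_{\PP^2}\otimes B_1$. The Euler sequence gives an exact sequence
\begin{equation}\label{extE}
0\to K\to E\xrightarrow{\rho}A_1\to0.
\end{equation}
It does not split, because $z$ does not lie in the ideal $(x_0,x_1,x_2)$.

On a fibre of $p$, the bundles $A_q$ have degree $0$, the bundles $B_q$ and $K$ are sums of line bundles of degree $1$, and $L$ has degree $2$. Hence there is no nonzero map from $B_q$ or $K$ to any $A_{q'}$, and
\begin{equation}\label{pos}
\gEnd(P\oplus A_1)\text{ has no nonzero element of negative degree.}
\end{equation}

\begin{lem}\label{E}
We have $\Hom_Y(A_1,E)=\Hom_Y(A_1,K)\cong\C^3$. The bundle $E$ is indecomposable and $\dim\End_Y(E)=4$.
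\end{lem}

\begin{proof}
Since (\ref{extE}) does not split, every map $A_1\to E$ lands in $K$. By (\ref{push}),
\[
\Hom_Y(A_1,K)=H^0(\PP^2,\Omega_{\PP^2}(2)\oplus\Omega_{\PP^2})\cong\C^3.
\]
An endomorphism of $E$ preserves $K$ and acts by scalars on the simple bundles $K$ and $A_1$. The two scalars agree because (\ref{extE}) does not split. Thus $\End_Y(E)=\C\oplus\Hom_Y(A_1,K)$, which is a local algebra.
\end{proof}

\begin{prop}\label{example}
The pair $(P,N_0)$ satisfies Assumption \ref{ass}, and $w\geqslant6$.
\end{prop}

\begin{proof}
We first check that (\ref{defE}) is an approximation of $B_1$ with respect to the other five summands of $T$. Let $C=\cO(c_1,c_2)$ be one of them, so that $c_1\in\{0,1,2,4\}$. The space $\Hom_Y(C(-d),B_1)$ is spanned by monomials whose first degree is $3-c_1+5d\neq0$. Such a monomial is not a power of $u$. Hence it is divisible by some $x_i$ or by $z$, as required. By Proposition \ref{mut}, $T_0=P\oplus A_1$ is resolving.

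Let $d\geqslant1$. There is no monomial $u^az^b$ of degree $(5d,2d)$, since $2b=5d$ and $b\leqslant2d$ are incompatible. So every monomial in $R_d=\gEnd(A_1)_d$ is divisible by some $x_i$, and factors through $A_2$. As $A_1\notin\add P$, we get $\sHom(A_1,A_1)=\C$.

By Proposition \ref{res}(1), it remains to prove that $\dim W_0=3$. The summands of $P$ with a nonzero map to $A_1$ are $A_0$ and $E$, and $\Hom_Y(E,A_1)=\C\rho$. By (\ref{pos}), we can therefore choose an approximation of the form
\[
(\rho,\rho')\colon E\oplus Q\to A_1,
\]
where $Q$ is a sum of copies of $A_0$ and of strictly negative twists of summands of $P$. Its kernel $N$ differs from $N_1$ by a summand in $\add P$, so $W=\sHom(A_1,N)$. We have $\Hom_Y(A_1,Q)=\Hom_Y(E,Q)=0$. By Lemma \ref{E},
\[
\Hom_Y(A_1,N)=\Hom_Y(A_1,E)\cong\C^3.
\]

We claim that every composition $A_1\to C(d)\to N$, with $C$ one of the five summands of $P$, is zero. It is enough to test this after projecting to $E$. By (\ref{pos}) we may assume that $d=0$.
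\begin{itemize}
\item If $C=A_0$, then $\Hom_Y(A_1,C)=0$.
\item If $C=A_2$, $B_0$ or $B_2$, then $\Hom_Y(C,A_1)=0$, and $\Hom_Y(C,B_0)$ is $\C u$, $\C$ or $0$ respectively. So $\Hom_Y(C,E)=0$ by (\ref{defE}).
\item If $C=E$, then a map $E\to N$ is a map $E\to K$. It vanishes on $K$, because $K$ is simple and (\ref{extE}) does not split. Every map $A_1\to E$ lands in $K$.
\end{itemize}
This proves the claim. Hence $\dim W_0=\dim W_1=3$.
\end{proof}

Let $N_k$, $T_k$ and $\Lambda_k$ be as in Section \ref{s3}, and put $M_k=\Gamma_*T_k$. By Proposition \ref{mut}, every $\Lambda_k$ is derived equivalent to $\gEnd(T)$, and so to $Z$.

\begin{thm}\label{nohelix}
No $M_k$ is a direct sum of modules $\Gamma_*F$ with $F$ an exceptional bundle on $Y$, even after completing at the vertex. For $k\geqslant3$ there is a nonzero map $N_k\to N_k\otimes\omega_Y^j$ with $j\geqslant k-2$. In particular, there are infinitely many different $M_k$ up to twists by divisor classes.
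\end{thm}

\begin{proof}
An indecomposable graded $R$-module stays indecomposable after completion, and is determined by its completion up to a shift of the grading \cite{AR}. So the first statement follows from Lemma \ref{E}, since $E$ is a summand of every $T_k$ and is not exceptional. The second statement is Theorem \ref{unstable} with $c=0$. The last one follows because the lowest degree of $\gEnd(N_k)$ tends to $-\infty$, and does not change when $N_k$ is tensored with a line bundle.
\end{proof}

\begin{rmk}
The bundle $\pi^*T_0$ is tilting. Indeed, it generates by (\ref{defE}), and it has no higher self-extensions by (\ref{van}), (\ref{pos}) and Serre duality. So even an NCCR which comes from a tilting bundle need not come from a helix.
\end{rmk}

\section{Tilting bundles on the crepant resolution}\label{s5}

We keep the notation of Section \ref{s4}.

\begin{prop}\label{unique}
The variety $Z$ is the only projective crepant resolution of $\operatorname{Spec}R$.
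\end{prop}

\begin{proof}
Any two crepant resolutions are isomorphic in codimension one. Hence a projective one is a toric quotient of the Cox ring $\C[x_0,x_1,x_2,u,z,t]$ of $Z$, where $\deg t=(-5,-2)$. The degrees of $x,z,u,t$, in this cyclic order, divide $\mathbb R^2$ into four chambers. In the two chambers adjacent to $\deg t$, the exceptional divisor $t=0$ is unstable. The chamber between $\deg x$ and $\deg z$ gives $Z$. In the remaining chamber the point $x=t=0$, $uz\neq0$ is stable, and gives a singularity $\C^4/\{\pm1\}$.
\end{proof}

\subsection{Extensions over the zero section}

Let $F$ be a vector bundle on $Y$. An \emph{extension} of $F$ is a vector bundle $\cF\subset j_*(\pi^*F|_U)$ on $Z$ with $\cF|_U=\pi^*F|_U$. We call it \emph{good} if $\Ext^1_Z(\cF,\cF)=0$ and every section of $\cF$, $\cF^\vee$ or $\mathcal{E}nd(\cF)$ over $U$ extends to $Z$.

\begin{lem}\label{finite}
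Each of the five summands of $P$ has only finitely many good extensions.
\end{lem}

\begin{proof}
Let $F$ be one of these summands. Choose $a>0$ such that $F(a)$ and $F^\vee(a)$ are globally generated. The elements of degree $a$ in $\Gamma_*F$ generate $\pi^*F\otimes\cO_Z(-aY)$, and the same holds for $F^\vee$. Hence every good extension $\cF$ satisfies
\[
\cF_-:=\pi^*F\otimes\cO_Z(-aY)\ \subset\ \cF\ \subset\ \cF_+:=\pi^*F\otimes\cO_Z(aY).
\]
So $\cF$ defines a point of the Quot scheme of the sheaf $\cF_+/\cF_-$, which has projective support. The tangent space at this point is
\[
\Hom(\cF/\cF_-,\cF_+/\cF)\subset\Hom(\cF,j_*j^*\cF/\cF)=H^1_Y(Z,\mathcal{E}nd(\cF)).
\]
The last group vanishes by the long exact sequence of local cohomology, since $\cF$ is good. Thus the point is isolated. It is therefore fixed by the connected group $\mathrm{SL}(V)\times\C^*$, where $\C^*$ scales the fibres of $\pi$. It follows that
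\[
\pi_*(\cF/\cF_-)=\bigoplus_{d=-a}^{a-1}F^d\otimes L^d
\]
for some $\mathrm{SL}(V)$-invariant subsheaves $F^d\subset F$.

The bundle $\cF$ is determined by its stalk at the generic point of $Y$. Hence it is determined by the restrictions of the $F^d$ to the open orbit $\{uz\neq0\}$ of $\mathrm{SL}(V)$. These restrictions are determined by their fibres at one point $y$ of the orbit. The stabilizer of $y$ contains $\mathrm{SL}_2$. As a representation of $\mathrm{SL}_2$, the fibre of $F$ at $y$ is one dimensional if $F\neq E$. For $F=E$ it is the sum of the standard and the trivial representation, by (\ref{extE}). In both cases there are only finitely many subrepresentations.
\end{proof}

\subsection{Two complements of the same bundle}

Let $\cP$ be a direct sum of extensions of the five summands of $P$. We say that $\cP$ \emph{serves} $k$ if there is an extension $\cN_k$ of $N_k$ such that $\cP\oplus\cN_k$ is a tilting bundle and the restriction map $\End_Z(\cP\oplus\cN_k)\to\Lambda_k$ is bijective.

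\begin{prop}\label{four}
If $\cP$ serves both $k$ and $l$, then $|l-k|\leqslant3$.
\end{prop}

\begin{proof}
Suppose that $l-k\geqslant4$. Splice the sequences (\ref{ex}) and pull them back to $U$. Let $\cP_i$ be the direct sum of summands of $\cP$ which corresponds to $P_i$. By assumption, each differential extends uniquely to $Z$. We obtain a complex
\[
\cC=\bigl(\cN_l\to\cP_{l-1}\to\dots\to\cP_k\to\cN_k\bigr)
\]
with $\cN_k$ in degree zero. There are no higher extensions from $\cP$ to its terms, and $\gHom(P,-)$ is exact on (\ref{ex}). Hence
\begin{equation}\label{orth}
\RHom_Z(\cP,\cC)=0.
\end{equation}

We claim that $\cC\neq0$ in $D^b(Z)$. Since $\pi$ is affine, coherent cohomology on $Z$ vanishes in degrees greater than three. In particular $\Ext^{l-k}_Z(\cN_k,\cN_l)=0$. We also have $\Ext^i_Z(\cN_k,\cP)=0$ for $i>0$. So if $\cC$ were exact, the identity of $\cN_k$ would factor through $\cP_k$. This contradicts Lemma \ref{indec}.

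Let $\cS\in D^b(Z)$ be the object which corresponds to $S_k$ under the equivalence
\[
\Phi_k=\RHom_Z(\cP\oplus\cN_k,-)\colon D^b(Z)\to D^b(\Lambda_k).
\]
We estimate the number $h=\sum_i\dim\Hom_Z(\cC,\cS[i])$ in two ways.

We have $\RHom_Z(\cP,\cS)=0$ and $\RHom_Z(\cN_k,\cS)=\C$. By Lemma \ref{brick}, $\Phi_l(\cS)$ is a shift of $S_l$. Thus $\RHom_Z(\cN_l,\cS)$ is also one dimensional. Only the two end terms of $\cC$ contribute to $h$, and so $h\leqslant2$.

On the other hand, by (\ref{orth}) the cohomology modules of $X=\Phi_k(\cC)$ are direct sums of copies of $S_k$. Let $n$ be the total number of copies. Then $n\geqslant1$ since $\cC\neq0$. Consider the spectral sequence
\[
E_2^{r,s}=\Ext^r_{\Lambda_k}(H^{-s}(X),S_k)\ \Longrightarrow\ \Hom(X,S_k[r+s]).
\]
By Proposition \ref{res}(2), its nonzero columns are $r=0,2,4$, of total dimensions $n$, $wn$ and $n$. Every differential joins two different columns. Hence the middle column loses at most $2n$ dimensions, and Proposition \ref{example} gives
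\[
h\geqslant(w-2)n\geqslant4.
\]
This is a contradiction.
\end{proof}

\begin{thm}\label{notilting}
There are only finitely many $k$ such that $\Lambda_k$ is $R$-linearly Morita equivalent to the endomorphism algebra of a tilting bundle on $Z$.
\end{thm}

\begin{proof}
Let $\cT$ be such a tilting bundle for some $k$. After replacing it by a suitable direct summand of some $\cT^{\oplus m}$, we may assume that $\End_Z(\cT)\cong\Lambda_k$ as $R$-algebras. Over $U$, the bundles $\cT$ and $\pi^*T_k$ then have isomorphic sheaves of endomorphism algebras. So they differ by a line bundle, compatibly with the actions of $\Lambda_k$. This line bundle extends to the smooth variety $Z$. After tensoring by its inverse, $\cT$ is an extension of $T_k$ and the restriction map $\End_Z(\cT)\to\Lambda_k$ is bijective.

The idempotents of $\Lambda_k$ split $\cT$ into extensions of the six summands of $T_k$. The extension of $A_0=\cO_Y$ is $\cO_Z(bY)$ for some integer $b$. After tensoring $\cT$ by $\cO_Z(-bY)$, we may assume that it is $\cO_Z$. Then all six extensions are good.

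Thus $k$ is served by a direct sum $\cP$ of good extensions of the summands of $P$. By Lemma \ref{finite} there are finitely many such $\cP$, and by Proposition \ref{four} each of them serves at most four values of $k$.
\end{proof}

\end{document}
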